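\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wL}{\widetilde{\mathcal{L}}}
\newcommand{\dimH}{\dim_{\mathcal{H}}}
\newcommand{\de}{\delta}

\begin{document}

\title[The localized Jarn\'{\i}k--Besicovitch theorem]{A short proof of the localized Jarn\'{\i}k--Besicovitch theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barral and Seuret computed the Hausdorff dimension of the set of points $x$ whose approximation rate equals $f(x)$, for a continuous function $f$. We give a short proof of their theorem, including the version with an exceptional set. It uses one nested sequence of balls and the $5r$-covering theorem; no Cantor set is constructed. Their fine non-overlapping condition is not needed, so the theorem also holds for rational approximation in $\R^d$ and for every irrational rotation.
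\end{abstract}

\maketitle

\section{Introduction}

Consider points $x_n\in[0,1]^d$ and positive radii $r_n$ which are non-increasing and tend to $0$. The sequence $\mathcal{S}=\big((x_n,r_n)\big)_{n\ge1}$ is called a \emph{system}. For $\de>0$ put
$$
\cL_\de=\big\{x\in(0,1)^d:\ |x-x_n|\le r_n^{\de}\ \text{ for infinitely many } n\big\}.
$$
The \emph{approximation rate} of $x$ is $\de_x=\sup\{\de: x\in\cL_\de\}$, with $\sup\emptyset=0$.

For the system of pairs $(p/q,1/q^2)$, Jarn\'{\i}k \cite{Jar} and Besicovitch \cite{Bes} proved that $\dimH\cL_\de=1/\de$ when $\de\ge1$. The lower bound $\dimH\cL_\de\ge d/\de$ was later obtained \cite{DMPV,Jaf,BV} for every system such that
\begin{equation}\label{full}
\ell(\cL_1)=1,
\end{equation}
where $\ell$ is the Lebesgue measure. The opposite bound,
\begin{equation}\label{upper}
\dimH\cL_\de\le d/\de\quad\text{for every }\de>1,
\end{equation}
usually comes directly from the covering by the balls that define $\cL_\de$.

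\medskip

Barral and Seuret \cite{BS} allowed the prescribed rate to depend on the point. For a set $X\subset(0,1)^d$ and a function $f$ on $X$, they studied
$$
\cL(X,f)=\{x\in X:\de_x\ge f(x)\},\qquad \wL(X,f)=\{x\in X:\de_x=f(x)\}.
$$
We prove their main theorem in the following form.

\begin{theorem}\label{main}
Let $\mathcal S$ satisfy \eqref{full} and \eqref{upper}. Let $\Omega\subset(0,1)^d$ be a non-empty compact set equal to the closure of its interior, and let $f:\Omega\to[1,\infty)$ be continuous. Then $\cL(\Omega,f)$ and $\wL(\Omega,f)$ are dense in $\Omega$, and
$$
\dimH\cL(\Omega,f)=\dimH\wL(\Omega,f)=\frac{d}{\min_\Omega f}.
$$
\end{theorem}

In \cite[Theorem 1.2]{BS} the same conclusion is reached under three assumptions: the equality $\cL_1=(0,1)^d$, a weak redundancy condition $\mathcal C_1$, and a fine non-overlapping condition $\mathcal C_2$. The first implies \eqref{full}, the second implies \eqref{upper} (Lemma \ref{lemsum}), and the third plays no role here. Hypothesis \eqref{upper} cannot be weakened, since it follows from the conclusion for constant $f$. Theorem \ref{main} covers simultaneous rational approximation in $\R^d$, a case left open in \cite[Section 5.5]{BS}.

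\medskip

The difficulty lies in the lower bound for $\wL(\Omega,f)$. The proof in \cite{BS} builds Cantor sets whose cubes are kept away from all unwanted approximations, by means of $\mathcal C_2$ and a counting lemma, and then estimates measures carried by these sets. For rational approximation on the line, Wang, Wu and Xu \cite{WWX} gave an approach through continued fractions. For limsup sets such as $\cL_\de$, simplified proofs of the mass transference principle of \cite{BV} are due to Hussain and Simmons \cite{HS}, Eriksson-Bique \cite{EB} and He \cite{He}. Each goes through a general theorem that transfers size estimates from unions of sets to their limsup. No such theorem is used below.

Our proof chooses a measure first and then looks for a single point. Write $h_\nu(x)$ for the lower local dimension of a measure $\nu$ at $x$. From the definition of Hausdorff dimension and \eqref{upper}, one gets a finite sum-of-atoms measure $\nu$ such that
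$$
h_\nu(x)\le d/\de_x\ \text{ if }\de_x>1,\qquad h_\nu(x)\le\dimH\wL(\Omega,f)\ \text{ if }x\in\wL(\Omega,f).
$$
On the other hand, for \emph{any} finite measure $\nu$, hypothesis \eqref{full} and the maximal inequality produce, in every ball contained in $\Omega$, a point $x$ with
$$
\de_x\ge f(x)\qquad\text{and}\qquad h_\nu(x)\ge d/f(x).
$$
Comparing the two lines gives $\de_x=f(x)$, and then $\dimH\wL(\Omega,f)\ge d/f(x)$. Thus one inequality yields both the exact rate and the dimension.

The ingredients have precedents. Describing the dimension of a set by the local dimensions of measures at its points goes back to Tricot \cite{Tri} and Cutler \cite{Cut}. Obtaining a lower bound from one well-chosen point is the strategy of the point-to-set principle of J.~Lutz and N.~Lutz \cite{LL}. The closest relative of our Proposition \ref{point} is the proof of the Darboux theorem of Buczolich and Seuret \cite[Section 3]{BuS}, where a maximal inequality and nested intervals give a point with prescribed local dimension. Finally, discarding the better approximable points by means of \eqref{upper} is classical for constant $f$, as recalled in \cite[Section 1]{BS}; here it is done pointwise.

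\medskip

The same proof gives the more general \cite[Theorem 1.3]{BS}, again under the weaker hypotheses. Theorem \ref{main} is the case $E=\emptyset$.

\begin{theorem}\label{main2}
Let $\mathcal S$ and $\Omega$ be as in Theorem \ref{main}. Let $E\subset\Omega$, put $X=\Omega\setminus E$, and let $f:X\to[1,\infty)$ be continuous. If $\dimH E<d/\inf_X f$, then
$$
\dimH\cL(X,f)=\dimH\wL(X,f)=\frac{d}{\inf_X f}.
$$
If in addition $\dimH E<d/\sup_X f$, then both sets are dense in $\Omega$.
\end{theorem}

Section \ref{secdef} contains the definitions and two standard lemmas, with their proofs. The lower bound and the density are proved in Section \ref{seclow}, and the upper bounds in Section \ref{secup}. Section \ref{secex} gives examples.

\section{Definitions and preliminary results}\label{secdef}

\subsection{Notations}

The norm $|\cdot|$ on $\R^d$ is the supremum norm. Balls $B(x,r)$ are closed and have positive radius, so $\ell(B(x,r))=(2r)^d$. If $B=B(x,r)$, then $\lambda B=B(x,\lambda r)$. A \emph{null set} is a set of Lebesgue measure zero. We write $\dimH$ for the Hausdorff dimension, with $\dimH\emptyset=0$. The lower local dimension of a finite Borel measure $\nu$ at $x\in\R^d$ is
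$$
h_\nu(x)=\liminf_{r\to0^+}\frac{\log\nu(B(x,r))}{\log r},\qquad\text{where }\log 0=-\infty .
$$

The only result quoted in the proof of Theorem \ref{main2} is the $5r$-covering theorem \cite[Theorem 2.1]{Mat}: a family of balls of $\R^d$ with bounded radii has a countable disjoint subfamily $(B_i)$ such that $\bigcup_i5B_i$ contains every ball of the family.

\subsection{Weak redundancy}\label{secC1}

We recall condition $\mathcal C_1$ only to check that our statements contain those of \cite{BS}. Keeping the first occurrence of each centre in $\mathcal S$ gives the \emph{irreducible subsystem} $\big((y_n,\rho_n)\big)_n$. Condition $\mathcal C_1$ provides integers $N_j$, with $\log N_j=o(j)$, such that for each $j\ge1$ the balls $B(y_n,\rho_n)$ with $2^{-j-1}<\rho_n\le2^{-j}$ split into at most $N_j$ families of pairwise disjoint balls.

\subsection{Two preliminary results}

The first lemma is the elementary half of the duality between sets and measures (see \cite{Cut}). The sets need not be measurable.

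\begin{lemma}\label{test}
For every countable family $\mathcal F$ of subsets of $\R^d$, there is a Borel measure $\nu$ on $\R^d$, of mass at most $1$, such that
$$
h_\nu(x)\le\dimH F\quad\text{whenever } x\in F\in\mathcal F.
$$
\end{lemma}

\begin{proof}
List the pairs $(F,s)$, with $F\in\mathcal F$ and $s>\dimH F$ rational, in a sequence $(F_j,s_j)_{j\ge1}$ in which each pair occurs infinitely often. Cover $F_j$ by countably many balls $B(a_{j,i},u_{j,i})$ with $\sum_i u_{j,i}^{s_j}\le2^{-j}$. Let $\nu$ be the sum, over all $j$ and $i$, of the masses $u_{j,i}^{s_j}$ placed at the points $a_{j,i}$.

If $x\in F$ and $(F_j,s_j)=(F,s)$, then $\nu(B(x,2u))\ge u^s$ for some $0<u\le2^{-j/s}$. Since $j$ can be arbitrarily large, $h_\nu(x)\le s$. Now let $s$ decrease to $\dimH F$.
\end{proof}

The second lemma is a form of the Hardy--Littlewood maximal inequality.

\begin{lemma}\label{max}
Let $\nu$ be a Borel measure, $B$ a ball of radius $R$, and $N$ a null set. If $\nu(4B)\le M$ with $0<M<\infty$, then some point $z\notin N$ in the interior of $B$ satisfies
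$$
\nu(B(z,r))\le M\,(6r/R)^d\quad\text{for all }0<r\le3R.
$$
\end{lemma}

\begin{proof}
Apply the $5r$-covering theorem to the balls $B(z,r)$, with $z\in B$ and $r\le3R$, that violate the inequality. The selected balls $B(z_i,u_i)$ are disjoint and lie in $4B$, so $\sum_iM(6u_i/R)^d\le M$. The centres of all violating balls therefore lie in a set of Lebesgue measure at most $\sum_i(10u_i)^d\le(5/6)^d\,\ell(B)$. This set, together with $N$ and the boundary of $B$, cannot cover $B$.
\end{proof}

\section{The lower bound in Theorem \ref{main2}}\label{seclow}

\subsection{Construction of one point}

No regularity of $f$ is needed at this stage.

\begin{proposition}\label{point}
Assume \eqref{full}. Let $\nu$ be a Borel measure on $\R^d$ of mass at most $1$, let $B_1\subset(0,1)^d$ be a ball, let $E$ be a null set, and let $f:B_1\setminus E\to[1,\infty)$ be bounded. Then there are points $z_k\in B_1\setminus E$ converging to a point $x\in B_1$ such that
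$$
\de_x\ge\tau\quad\text{and}\quad h_\nu(x)\ge d/\tau,\qquad\text{where }\ \tau=\limsup_{k\to\infty}f(z_k).
$$
\end{proposition}

\begin{proof}
We construct nested balls $B_k$, of radii $R_k<1$, and numbers $s_k\in[0,d]$ such that
\begin{equation}\label{ind}
\nu(4B_k)\le R_k^{s_k}.
\end{equation}
For $k=1$ take $s_1=0$. Given $B_k$ and $s_k$, apply Lemma \ref{max} with the null set $E\cup(B_k\setminus\cL_1)$. It gives a point $z_k\in\cL_1\setminus E$, interior to $B_k$, such that
\begin{equation}\label{good}
\nu(B(z_k,r))\le6^dR_k^{s_k-d}\,r^d\quad\text{for all }0<r\le3R_k.
\end{equation}
Since $z_k\in\cL_1$, we have $|z_k-x_n|\le r_n$ for infinitely many $n$. Choose such an index $n_k\ge k$, so large that $t_k=r_{n_k}$ satisfies
\begin{equation}\label{small}
B(z_k,5t_k)\subset B_k\qquad\text{and}\qquad\nu(B(z_k,5t_k))\le t_k^{\,d-1/k}.
\end{equation}
The second requirement can be met because of \eqref{good}. Set
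$$
R_{k+1}=t_k^{f(z_k)},\qquad B_{k+1}=B(x_{n_k},R_{k+1}),\qquad s_{k+1}=\frac{d-1/k}{f(z_k)}.
$$
Then $R_{k+1}\le t_k\le R_k/5$. Hence $B_{k+1}\subset B(z_k,2t_k)\subset B_k$ and $4B_{k+1}\subset B(z_k,5t_k)$. As $t_k^{\,d-1/k}=R_{k+1}^{s_{k+1}}$, \eqref{small} gives \eqref{ind} at rank $k+1$.

Let $x$ be the common point of the balls $B_k$. Then $|x-z_k|\le2t_k\to0$. Moreover $|x-x_{n_k}|\le r_{n_k}^{f(z_k)}$ for all $k$, so $\de_x\ge\tau$.

It remains to bound $\nu(B(x,r))$ for $R_{k+1}\le r\le R_k$. If $r\le t_k$, then \eqref{small} gives
$$
\nu(B(x,r))\le\nu(B(z_k,3t_k))\le R_{k+1}^{s_{k+1}}\le r^{s_{k+1}}.
$$
If $r\ge t_k$, then \eqref{good} and $s_k\le d$ give
$$
\nu(B(x,r))\le\nu(B(z_k,3r))\le18^dR_k^{s_k-d}\,r^d\le18^d\,r^{s_k}.
$$
Therefore $h_\nu(x)\ge\liminf_k s_k=d/\tau$.
\end{proof}

\subsection{Dimension and density of $\wL(X,f)$}

Assume the hypotheses of Theorem \ref{main2}. Since $\dimH E<d$, the set $E$ is null. Let $\nu$ be the measure given by Lemma \ref{test} for the family consisting of
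$$
E,\qquad\text{the sets }\cL_q\text{ with }q>1\text{ rational},\qquad\text{and }\ \wL(X,f).
$$

Take any $y\in X$ with $\dimH E<d/f(y)$, and any $\beta>f(y)$ with $\dimH E<d/\beta$. Let $U$ be an open neighbourhood of $y$, small enough that $f\le\beta$ on $U\cap X$. As $\Omega$ is the closure of its interior, $U\cap\Omega$ contains a ball $B_1$. Proposition \ref{point} gives points $z_k\in X$ converging to some $x\in B_1$, such that $\tau=\limsup_kf(z_k)\in[1,\beta]$ satisfies
$$
\de_x\ge\tau\qquad\text{and}\qquad h_\nu(x)\ge d/\tau\ge d/\beta.
$$
We now use the defining property of $\nu$ three times.

\begin{itemize}
\item Since $h_\nu(x)>\dimH E$, we have $x\notin E$. So $x\in X$, and $\tau=f(x)$ by continuity.

\smallskip
\item If $\de_x>\tau$, then $x\in\cL_q$ for some rational $q>\tau$, and \eqref{upper} gives $h_\nu(x)\le d/q<d/\tau$, a contradiction. So $\de_x=\tau=f(x)$.

\smallskip
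\item Thus $x\in\wL(X,f)$, and $\dimH\wL(X,f)\ge h_\nu(x)\ge d/\beta$.
\end{itemize}

The hypothesis $\dimH E<d/\inf_Xf$ allows us to take $f(y)$ and $\beta$ arbitrarily close to $\inf_Xf$. Hence
$$
\dimH\cL(X,f)\ge\dimH\wL(X,f)\ge\frac{d}{\inf_Xf}.
$$

Since $x\in U$ and $U$ is arbitrarily small, $y$ lies in the closure of $\wL(X,f)$. If $\dimH E<d/\sup_Xf$, this applies to every $y\in X$. The set $X$ is dense in $\Omega$, because $E$ is null and $\Omega$ is the closure of its interior. So $\wL(X,f)$ and the larger set $\cL(X,f)$ are dense in $\Omega$.

\section{The upper bounds}\label{secup}

For $0<\de<\inf_Xf$ we have $\wL(X,f)\subset\cL(X,f)\subset\cL_\de$. Also $\dimH\cL_\de\le d/\de$, by \eqref{upper} if $\de>1$ and trivially otherwise. Letting $\de$ increase to $\inf_Xf$ completes the proof of Theorems \ref{main2} and \ref{main}.

\medskip

To recover the statements of \cite{BS}, we must still derive \eqref{upper} from $\mathcal C_1$. This is the usual covering argument, as in \cite[Section 4]{BS}.

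\begin{lemma}\label{lemsum}
Condition $\mathcal C_1$ implies
\begin{equation}\label{sum}
\sum_n\rho_n^{\,s}<\infty\quad\text{for every }s>d,
\end{equation}
and \eqref{sum} implies \eqref{upper}.
\end{lemma}

\begin{proof}
The balls $B(y_n,\rho_n)$ with $2^{-j-1}<\rho_n\le2^{-j}$ lie in $[-1,2]^d$ and have volume at least $2^{-jd}$. Under $\mathcal C_1$ there are at most $3^dN_j2^{jd}$ of them, and \eqref{sum} follows from $\log N_j=o(j)$.

Assume \eqref{sum}, and let $x\in\cL_\de$ be distinct from all the centres. Since $r_n\to0$, the inequality $|x-x_n|\le r_n^\de$ involves infinitely many distinct centres. The first occurrence of a centre has the largest radius, so $x\in\bigcup_{n\ge m}B(y_n,\rho_n^\de)$ for every $m$. For $s>d$, the sums $\sum_{n\ge m}(2\rho_n^\de)^{s/\de}$ tend to $0$ as $m\to\infty$. As the centres form a countable set, $\dimH\cL_\de\le s/\de$. Let $s$ decrease to $d$.
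\end{proof}

\section{Examples of systems}\label{secex}

By Lemma \ref{lemsum}, both theorems apply as soon as \eqref{full} holds and $\sum_nr_n^s<\infty$ for every $s>d$. We check this for the systems discussed in \cite[Section 5]{BS}.

\subsection{The $b$-adic points}

Fix an integer $b\ge2$, and take the pairs $(\mathbf k\,b^{-j},b^{-j})$ with $j\ge1$ and $\mathbf k\in\{0,\dots,b^j-1\}^d$. The balls of each generation cover $[0,1]^d$, and $\sum_jb^{j(d-s)}<\infty$ for $s>d$.

\subsection{Rational points in $\R^d$}

For any $d\ge1$, take the pairs $(\mathbf p/q,q^{-1-1/d})$ with $q\ge1$ and $\mathbf p\in\{0,\dots,q-1\}^d$. By Dirichlet's theorem, every $x\in\R^d$ satisfies $|x-\mathbf p/q|\le q^{-1-1/d}$, with $\mathbf p\in\Z^d$, for infinitely many $q$. Hence $\cL_1=(0,1)^d$. The series $\sum_qq^{d-s(1+1/d)}$ converges for $s>d$.

\subsection{Irrational rotations}

Let $\alpha$ be irrational, and take the pairs $(\{n\alpha\},1/n)$, where $\{\cdot\}$ is the fractional part. Summability is clear. For almost every $x$ one has $\liminf_{n\to\infty}n\,\mathrm{dist}(n\alpha-x,\Z)=0$ (see \cite{Kim}), which gives \eqref{full}. The Diophantine restriction on $\alpha$ in \cite[Section 5.3]{BS} is therefore unnecessary.

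\subsection{Poisson systems}

Let the pairs $(x_n,r_n)$ be the points of a Poisson process on $[0,1]\times(0,1)$ with intensity $r^{-2}\,du\,dr$. For $s>1$, the sum $\sum_nr_n^s$ has expectation $1/(s-1)$. So almost surely it is finite for all rational $s>1$, and hence for all $s>1$. For fixed $x\in(0,1)$, the region $\{(u,r):|u-x|\le r\}$ has infinite intensity, so $x\in\cL_1$ almost surely. By Fubini's theorem, \eqref{full} holds almost surely.

\end{document}
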